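\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sii}{\mathsf{i}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Undecidability for representations of Legendrian DGAs]{Undecidability for finite-dimensional representations of Legendrian link DGAs}
\author{Claude}
\date{Autonomous unpublished manuscript}

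\begin{abstract}
We prove that no algorithm decides whether the Chekanov--Eliashberg DGA over $\Z_2$ of a Legendrian link in $\R^3$ has a finite-dimensional representation. Thus, for links, Sivek's question of when such a representation exists has no effective answer, and the least dimension of a representation has no computable bound. The proof encodes a computation in the Jordan types of operators determined by a representation. Its main ingredient is a rigidity theorem for pairs of commuting matrices that are glued together in cycles.
\end{abstract}

\maketitle

\section{Introduction}

In this article we show that the existence of a finite-dimensional representation is an undecidable property of the Chekanov--Eliashberg differential graded algebra $(\A(L),\partial)$ of a Legendrian link $L$ in standard contact $\R^3$. We use the DGA in its original form \cite{Ch,El}: it is the free unital algebra over $\F=\Z_2$ on the Reeb chords of $L$, with no base point variables. A \emph{representation of dimension} $n\geq 1$ is a unital algebra map $\epsilon:\A(L)\to\Mat_n(\F)$ with $\epsilon\circ\partial=0$. No grading condition is imposed. Equivalently, it is an $n$-dimensional module over Ng's characteristic algebra $\A(L)/(\im\partial)$; see \cite{Ng}.

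Our main result is the following.

\begin{theorem}\label{thm:main}
There is no algorithm which, given a front diagram of a Legendrian link $L\subset\R^3$, decides whether $(\A(L),\partial)$ has a finite-dimensional representation.
\end{theorem}

Representations of dimension $1$ are the ungraded augmentations. By work of Fuchs, Fuchs--Ishkhanov and Sabloff \cite{Fu,FI,Sa}, they exist exactly when the front has a normal ruling. Sivek \cite{Si2} found knots that have a representation of dimension $2$ but no augmentation, and knots whose characteristic algebra is nonzero but has no finite-dimensional module. He asked which Legendrian knots have a representation of a given dimension, and which have one of any finite dimension \cite[end of Section 3]{Si2}. Such representations give Arnold-type lower bounds on the number of Reeb chords \cite{DG}, and they are the objects of the categories studied in \cite{CNS}.

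For the version of the DGA with an invertible base point variable $t$, Ng and Rutherford \cite{NR} proved that a knot has a representation of dimension $n$ if and only if its satellite with the $n$-stranded full twist has a normal ruling. Representations of each fixed dimension are counted by colored knot polynomials in \cite{LR,MR}. These criteria treat one dimension at a time. Theorem~\ref{thm:main} concerns the second half of Sivek's question, for the algebra he considered and with links allowed. It shows that no computable finite list of dimensions, or of satellites, can suffice.

\begin{corollary}\label{cor:bound}
There is no computable function $\Phi$ such that, for every front $L$ with at most $k$ crossings and cusps, $(\A(L),\partial)$ has either no finite-dimensional representation or one of dimension at most $\Phi(k)$.
\end{corollary}

Undecidability is known for related problems in pure algebra. Bridson and Wilton \cite{BW} proved it for the existence of nontrivial finite quotients of finitely presented groups, and K\"uhne and Yashfe \cite{KY} for the existence of subspace arrangements with dimensions prescribed up to scale. Manolescu and Rozenblyum \cite{MRo} proved that several equivalence problems for abstract semifree DGAs are undecidable. The difficulty in our setting is that the relations of $\A(L)$ cannot be chosen freely. The matrix equations that we are able to impose with a front use each unknown matrix only twice. We therefore store information in Jordan types rather than in matrices, and we prove that a Jordan type can be copied any number of times, rescaled, and added to others, using equations of this restricted kind.

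The links in our proof have many components, and the proof uses the specialization $t=1$ in an essential way. We make no claim about knots, or about the DGA with base point variables.

\subsection{Outline of the article}
Section~\ref{sec:back} describes representations as sequences of triangular complexes along a front. There we allow a different dimension on each component. In Section~\ref{sec:links} we realize systems of matrix equations by Legendrian links, and in Section~\ref{sec:equal} we modify these links so that all components carry the same dimension. Section~\ref{sec:rigid} contains the rigidity theorem. In Section~\ref{sec:poly} we use it to convert linear equations between polynomials with nonnegative coefficients into matrix equations. Section~\ref{sec:proof} encodes the halting problem in such polynomial equations and completes the proof.

\section{Background}\label{sec:back}

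All vector spaces are finite-dimensional over $\F$. A \emph{complex} is a vector space with an endomorphism of square zero. We use two standard facts: an acyclic complex is contractible, and chain maps that agree on homology are homotopic. \emph{Unitriangular} means block upper triangular with identity blocks on the diagonal.

\subsection{The DGA of a simple front}
A front is \emph{simple} if its right cusps all have the same $x$-coordinate. Every front we construct is simple. For such a front, $\A(L)$ is freely generated by the crossings and right cusps, and $\partial$ has the following description \cite[Sections 2.3 and 2.5]{Ng}. Consider embedded disks with boundary on the front whose rightmost point is the generator $a$, whose leftmost point is a left cusp, and whose other singular points are convex corners at crossings. Then $\partial a$ is the sum over these disks of the product of the corners, read counterclockwise from $a$. If $a$ is a right cusp, we add $1$.

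Let $L_1,\dots,L_c$ be the components of $L$, and let $\nn=(n_1,\dots,n_c)$ be a vector of positive integers. We call $n_i$ the \emph{weight} of each strand of $L_i$.

\begin{definition}[cf.\ {\cite[Section 5]{MR}}]
A \emph{representation of dimension} $\nn$ assigns an $n_i\times n_j$ matrix to each crossing whose upper left strand lies on $L_i$ and whose lower left strand lies on $L_j$, and an $n_i\times n_i$ matrix to each right cusp of $L_i$, in such a way that $\partial a$ evaluates to zero for every generator $a$.
\end{definition}

When every $n_i$ equals $n$, this is a representation of dimension $n$ as in the introduction.

\subsection{Representations as sequences of complexes}
The next lemma is a matrix-valued form of the correspondence between augmentations and Morse complex sequences. These sequences are due to Pushkar; see \cite{He}. The recursion appears in \cite[Section 7]{HR} and, with noncommuting entries, in \cite{Si1}.

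Suppose matrices have been assigned to the crossings. On each generic vertical line we define a block matrix $d$ whose rows and columns are indexed by the strands, ordered from top to bottom. We work from left to right.
\begin{itemize}
\item At a left cusp, add the direct summand $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on the two new strands.
\item At a crossing with value $a$, upper left strand $i$ and lower left strand $j$, conjugate $d$ by $1+aE_{ij}$. Rows and columns follow their strands through the crossing.
\end{itemize}

\begin{lemma}\label{lem:mcs}
The assignment extends to a representation if and only if the entry of $d$ between the two strands involved is $0$ immediately to the left of each crossing and is $1$ immediately to the left of each right cusp. In that case every $d$ is a strictly upper triangular acyclic complex.
\end{lemma}

\begin{proof}
For $i$ above $j$, let $D_{ij}$ be the sum of the values of the half-disks that begin at a left cusp and end on the vertical line between strands $i$ and $j$. Then $\partial a$ evaluates to $D_{ij}$ at a crossing of $i$ and $j$, and to $1+D_{ij}$ at a right cusp. When the line passes a crossing, a half-disk may acquire a corner. This adds $aD_{jl}$ to $D_{il}$ for $l$ below the crossing, and $D_{li}a$ to $D_{lj}$ for $l$ above it. No half-disk ends between the two crossing strands just to the right of the crossing. If $D_{ij}=0$, these changes amount to conjugation by $1+aE_{ij}$. So $D=d$ as long as the conditions at the earlier crossings hold. Right cusps do not occur in any differential, so their values are arbitrary. Finally, $d$ is built from acyclic summands by conjugation.
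\end{proof}

A \emph{band} is a set $X$ of consecutive strands. Its diagonal block $d_X$ makes it a complex, which we also denote by $X$. The conditions at crossings and cusps within $X$ involve only $d_X$.

Let the band $X$ lie directly above the band $Y$. A \emph{shuffle} is a sequence of crossings, each between a strand of $X$ and a strand of $Y$, in which no pair of strands crosses twice. Let $h:Y\to X$ be the block matrix of the values of these crossings, with zero blocks at the pairs that do not cross.

\begin{lemma}\label{lem:shuffle}
A shuffle conjugates $d$ by $1+h$. It replaces $d_{XY}$ by
\[
d_{XY}+d_Xh+hd_Y,
\]
and it does not change $d_X$, $d_Y$, or the complex of any band disjoint from $X\cup Y$. The conditions at its crossings hold if and only if the new $d_{XY}$ vanishes at every pair that crosses.
\end{lemma}

\begin{proof}
The product of the elementary matrices is $1+h$, and $d_{YX}=0$. This gives the first two statements. The $(i,j)$ block of $d_Xh+hd_Y$ involves only the blocks $h_{i'j}$ with $i'$ below $i$ and $h_{ij'}$ with $j'$ above $j$. If $i$ crosses $j$, then all of those crossings come earlier. So the $(i,j)$ entry already has its final value when $i$ meets $j$.
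\end{proof}

\section{From matrix equations to Legendrian links}\label{sec:links}

In this section we introduce four moves for building a front from left to right, and we use them to realize systems of matrix equations. For each move we record what it forces in an arbitrary representation. We also record when it \emph{can be carried out}, meaning that values can be chosen at its crossings so that its conditions in Lemma~\ref{lem:mcs} hold.

\subsection{Cables}
A \emph{cable} $(A,B)$ is a band divided into an upper half $A$ and a lower half $B$. Its \emph{map} is the chain map $m=d_{AB}:B\to A$. The cable is acyclic exactly when $m$ is a quasi-isomorphism. The assertions below follow from Lemma~\ref{lem:shuffle}.

\smallskip\noindent{\bf Create.}
Insert left cusps one below another. After each insertion, pass the lower half of the cable built so far across the upper strand of the new cusp. The result is a cable that is a direct summand of $d$ and has $m=1$ and $d_A=d_B$. Each step appends the same column $h$ to $d_A$ and $d_B$, subject only to $d_Ah=0$. Hence any strictly upper triangular complex can be obtained as $d_A$.

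\smallskip\noindent{\bf Cross.}
Pass a band $X$ completely across an adjacent band $Y$. Afterwards $X\cup Y$ is the direct sum of the two unchanged complexes. This can be carried out whenever $X$ or $Y$ is acyclic, since the chain map between them is then null-homotopic.

\smallskip\noindent{\bf Exchange.}
Let $(A,B)$ lie directly above $(A',B')$, with maps $m$ and $m'$, and suppose that their union is their direct sum. Pass $B$ across $A'$. The condition is that $h:A'\to B$ be a chain map. The result is a pair of cables $(A,A')$ and $(B,B')$, with maps $mh$ and $hm'$.

\smallskip\noindent{\bf Close.}
Suppose the two halves of a cable have the same list of weights. Shuffle them so that the $i$th strand of $A$ lies directly above the $i$th strand of $B$, for each $i$. These pairs are never separated again, and at the right end of the front each pair is joined by a right cusp. The conditions say that $m+d_Ah+hd_B$ is unitriangular, where $h$ is strictly lower triangular. Thus $m$ must be homotopic to a unitriangular chain map. Conversely, suppose that $d_A=d_B$ and $m=1+d_Ak+kd_B$ for some $k$. Then the move can be carried out, by taking $h$ to be the strictly lower triangular part of $k$.

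\subsection{Matrix systems}
A \emph{shape} is a finite list $\alpha$ of nonnegative integers, regarded as block sizes. We write $\F^\alpha$ for the corresponding direct sum and $U_\alpha$ for its unitriangular group.

\begin{definition}
A \emph{matrix system} $\Sigma$ consists of finitely many variables and equations. A variable $g:\alpha\to\alpha'$ has a source shape and a target shape with the same sum. A \emph{factor} is either a permutation of blocks or an expression $1\oplus g\oplus 1$. An equation sets equal two composable products of factors that have the same source shape and the same target shape. We require that every variable occur exactly twice in the system.

An \emph{exact solution} assigns invertible matrices to the variables so that the equations hold. A \emph{weak solution} assigns invertible matrices so that the equations hold after suitable unitriangular matrices are inserted before, between and after the factors. We write $N\Sigma$ for the system with all block sizes multiplied by $N$.
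\end{definition}

\begin{proposition}\label{prop:realize}
From a matrix system $\Sigma$ with some nonzero block size one can compute a simple front $L$ and a weight vector $\nn$ such that, for every $N\geq1$:
\begin{enumerate}
\item if $N\Sigma$ has an exact solution, then $L$ has a representation of dimension $N\nn$;
\item if $L$ has a representation of dimension $N\nn$, then $N\Sigma$ has a weak solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Delete all blocks of size zero. Precompose both sides of each equation with a new variable whose source is a single block. This changes neither kind of solvability, so we may assume that each equation has a single block as its source. The strands of $L$ will have the block sizes as their weights.

\emph{Building a product.} For each side of each equation, create a cable with one strand in each half, whose weight is the size of the source block. Call it the running cable, and denote it by $(A,B)$, with map $m$. For each factor in turn, create a cable $(E,E')$ directly above it, whose halves have the target shape of the factor, and exchange. This gives a \emph{factor cable} $(E,A)$ with map $h$, and a new running cable $(E',B)$ with map $hm$. Move the new running cable to the top of the front by a Cross move, and then cross it with the band of all other strands.

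The last step makes the running cable a direct summand of $d$, so it is acyclic. Since $B$ is a single strand, $d_B=0$. The image of the differential of the running cable therefore lies in $E'$, and it equals $E'$ because $\dim E'=\dim B$. Hence $d_{E'}=0$ and $hm$ is invertible. It follows that $d_E=0$ and that $h$ is invertible. By induction, all halves have zero differential, and the map of the last running cable is the product of the maps of the factor cables.

\emph{Testing the factors.} For a factor $1\oplus g\oplus1$, shuffle the two halves of its cable so as to form three cables, one for each summand. As the halves have zero differential, this forces $h$ to be block upper triangular, and the three maps are its diagonal blocks. Close the outer two cables. If the middle cable has map $m_g$, then $h$ is a unitriangular matrix times $1\oplus m_g\oplus1$.

For a permutation $\sigma$, reorder the strands of $E$ by $\sigma^{-1}$, with no pair crossing twice, and close the cable. The reordering replaces $h$ by $\sigma^{-1}uh$ with $u$ unitriangular. So $h$ equals $\sigma$ up to unitriangular factors on both sides.

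\emph{Comparing.} The cables that remain come in pairs with equal shapes: two for each variable, and two running cables for each equation. Use Cross moves to make the members of a pair adjacent. Cross them, exchange, and close both resulting cables. If their maps were $m$ and $m'$, then $mh$ and $hm'$ are unitriangular, and $(mh)m'=m(hm')$. So $m$ and $m'$ agree up to unitriangular factors.

This completes the front. Cusps join only strands of equal weight, so each component has a weight. Choosing one of the two matrices $m_g$ for each variable proves (2).

For (1), create every cable with $d_E=0$, and let $h$ be the value of the factor. Use zero at the crossings that test the factors, and use $h=m^{-1}$ in each comparison. Every Cross move involves an acyclic cable, so it can be carried out.
\end{proof}

\section{Making the dimensions equal}\label{sec:equal}

A representation of the unital algebra $\A(L)$ has the same dimension on every component. The purpose of this section is to remove the weights from Proposition~\ref{prop:realize}. We replace each strand by a band whose homology has a prescribed fraction of the common dimension.

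\begin{proposition}\label{prop:equal}
From a simple front $L$ and a weight vector $\nn$ one can compute a simple front $L'$ with the following property: $(\A(L'),\partial)$ has a finite-dimensional representation if and only if $L$ has a representation of dimension $N\nn$ for some $N\geq1$.
\end{proposition}

All strands constructed in this section have the same weight $n$. A \emph{cap} on a cable is a continuation of the front that involves only this cable and newly created strands, and that closes all of them. In a representation, the band of all strands of a cap is acyclic at every stage. Indeed, it is acyclic at the end, and it changes only by conjugation and by the addition of acyclic summands.

\subsection{A cap that measures homology}

\begin{lemma}\label{lem:measure}
For integers $a>b>0$ there is a cap on a cable with two strands in each half, independent of $n$, with the following properties.
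\begin{enumerate}
\item In any representation the cable is acyclic, and each half has homology of dimension $bn/a$.
\item If the two halves are the same complex, with homology of dimension $bn/a$, and the map is homotopic to $1$, then the cap can be carried out.
\end{enumerate}
\end{lemma}

\begin{proof}
The cap has four stages.

(i) Repeat $a-1$ times: create a cable with two strands in each half above the top cable of the cap, and exchange. Then cross every pair of the resulting $a$ cables once. Their union is now triangular for two opposite orders of the cables, so it is their direct sum, and each cable is acyclic. Two halves have isomorphic homology if they were created together, or if they form an acyclic cable. These relations connect all $2a$ halves, so their homologies have a common dimension $\kappa$.

(ii) Move the $a$ upper halves above the $a$ lower halves, obtaining one cable $(A,B)$. Give the $a$ parts of $A$ a full twist, so that every pair crosses twice. Halfway through the twist, $A$ is the direct sum of its parts. Hence $\dim H(A)=a\kappa$.

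(iii) Below this, create a cable $(A',B')$ with $b$ strands in each half, and give the strands of $A'$ a full twist. In the same way, $\dim H(A')=bn$.

(iv) Exchange, obtaining $(A,A')$ and $(B,B')$. Cross these two cables. Exchange again, obtaining $(B,A)$ and $(B',A')$, and close both.

The Cross move in (iv) shows that $(A,A')$ is acyclic. So $a\kappa=bn$, which proves (1).

For (2), create copies of the given complex in (i), and exchange with $h=1$. All maps are then homotopic to $1$. Use zero at all crossings in (ii) and (iii). Now $A=B$ and $A'=B'$ as complexes, and $\dim H(B)=\dim H(A')$. In (iv), use a quasi-isomorphism $A'\to B$ in the first exchange and a homotopy inverse of it in the second. Both final maps are homotopic to $1$, so the cables can be closed.
\end{proof}

\subsection{Construction of $L'$}
Choose an integer $R>\max n_i$. Replace each strand of $L$ by a band $S=(V,X)$ of three strands, where $V$ is the top strand and $X$ consists of the other two. Replace the left cusps by Create moves and the crossings by Cross moves. Each right cusp of $L$ now gives a cable $(S,S')$. Close all of these cables except one on each component.

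On the remaining cable of $L_i$ we use the following \emph{special cap}, which is similar in spirit to a Legendrian handle slide \cite{DiG}. Write $S=(V,X)$. Create a cable $(Y,Y')$ directly above $V$, and pass $Y'$ across $V$. Next create a cable $(W,W')$ directly below $V$, and pass $V$ across $W$. Each of $Y,Y',W,W'$ has two strands. From top to bottom we now have
\[
Y,\ W,\ V,\ W',\ Y',\ X,\ S'.
\]
Cross $(Y',X)$ with $S'$, and put $S''=(V,W')$. Close the cables $(Y,W)$ and $(S'',S')$. On $(Y',X)$ use the cap of Lemma~\ref{lem:measure}, with $a=R$ and $b=R-n_i$.

We identify the top strand of each three-strand band with $\F^n$. Its vectors are cycles in the band.

\begin{lemma}\label{lem:special}
Consider a representation of $L'$ of dimension $n$. Let $m:S'\to S$ be the map of the cable that enters the special cap of $L_i$. There is a subspace $V_0\subset\F^n$ of dimension $nn_i/R$ that maps isomorphically to $H(S)$ and satisfies $m_*[v]=[v]$ for all $v\in V_0$.
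\end{lemma}

\begin{proof}
Put $\mu=d_{VX}$. Let $\lambda:V\to Y'$ and $\nu:W\to V$ be the matrices of the two shuffles. They are chain maps. The cables $(Y',X)$ and $(Y,W)$ have maps $\lambda\mu$ and $\lambda\nu$, and the band $S''$ has $d_{VW'}=\nu$.

By Lemma~\ref{lem:measure}, $\lambda\mu$ is a quasi-isomorphism and $\dim H(X)=n-nn_i/R$. So $\mu_*:H(X)\to V$ is injective, and
\[
V_0=\ker\big(\lambda_*:V\to H(Y')\big)
\]
is a complement to its image. It follows that $V_0\cong H(S)$, and that $V_0$ has the stated dimension.

Let $T$ be the band from $Y$ to $X$ in the displayed list. It is conjugate to the direct sum of $S$ and two acyclic complexes. The resulting inclusion $\iota:S\to T$ is a quasi-isomorphism, with $\iota(v)=v+\lambda v$ for $v\in V$, and $d_{TS'}=\iota m$. On the other hand, $(Y,W)$ is an acyclic subcomplex of $T$ and $(Y',X)$ is an acyclic quotient. So $H(T)=H(S'')$.

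The Cross move changes $d_{TS'}$ by a homotopy and removes its component in $(Y',X)$. Hence the map $m''$ of the cable $(S'',S')$ satisfies
\begin{equation}\label{eq:special}
m''_*=\iota_*m_*.
\end{equation}
If $v\in V_0$, write $\lambda v=d_{Y'}\eta$. Then $\iota(v)+d_T\eta$ is the sum of $v$ and a vector of $Y$. So $\iota_*[v]=[v]$ in $H(S'')$. Since $(S'',S')$ is closed, $m''$ is homotopic to a unitriangular map, and so $m''_*[v]=[v]$. Equation~\eqref{eq:special} now gives $m_*[v]=[v]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:equal}}
Suppose first that $L'$ has a representation of dimension $n$. Each band keeps its complex from its left cusp to its cap. At each cusp of $L_i$ other than the special one, the map of the cable is homotopic to a chain isomorphism that is the identity on $\F^n$. Going around $L_i$, we see that the space $V_0$ of Lemma~\ref{lem:special} maps isomorphically to the homology of every band of $L_i$. With these identifications, the map at every cusp, including the special one, induces the identity.

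We now pass to homology. Split each band into its homology and an acyclic part, and fix a contraction of the latter. On a generic vertical line of $L$, regard $d$ as a perturbation of its band-diagonal part. The perturbation lemma \cite{Cr} gives a differential $\bar d$ on the sum of the homologies of the bands, together with chain maps in both directions between $d$ and $\bar d$. Its formulas are finite sums here, and they have the following properties:
\begin{itemize}
\item $\bar d$ is strictly upper triangular, and its blocks next to the diagonal are induced by those of $d$;
\item the two chain maps are upper triangular, with the inclusions and the projections on the diagonal;
\item the formulas respect direct sums and do not refer to the order of the bands.
\end{itemize}
Thus a left cusp adds the summand $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $\bar d$. At a crossing of bands $i$ and $j$, the matrix $\bar d$ is conjugated by a unitriangular matrix $u$, and the result has zero $(i,j)$ block. Here $u$ is $1+h$ composed with the two chain maps. At a right cusp the relevant block of $\bar d$ is $1$.

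We choose values at the crossings of $L$ from left to right, so that the matrix $d'$ of Lemma~\ref{lem:mcs} always satisfies $\bar d=gd'g^{-1}$ with $g$ unitriangular. At a left cusp, extend $g$ by the identity. At a crossing, let the value $a$ be the $(i,j)$ block of $ug$, and replace $g$ by $ug(1+aE_{ij})$. This matrix has zero $(i,j)$ block, so it is unitriangular for the new order as well. Unitriangular conjugation does not change the blocks of a strictly triangular matrix that lie next to the diagonal. So all conditions of Lemma~\ref{lem:mcs} hold. We obtain a representation of $L$ of dimension $(n/R)\nn$, and the sum of $R$ copies of it has dimension $n\nn$.

Conversely, let $L$ have a representation on spaces $E_i$ of dimension $Nn_i$. After doubling we may assume that $N$ is even. Put $n=NR$, and write $\F^n=E_i\oplus H_i$. Since $\dim H_i$ is even, there is a two-strand complex $X$ that is the direct sum of $H_i$ and an acyclic complex. Let $\mu:X\to H_i\subset\F^n$ be the projection. The band $S=(V,X)$ with $d_{VX}=\mu$ is then the direct sum of $E_i$ and an acyclic complex.

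Create this complex at every left cusp of $L_i$. At each crossing use the direct sum of the given value on the spaces $E_i$ and a null-homotopy on the acyclic parts. At each right cusp of $L$, the map of the cable then induces the identity of $E_i$. So it is homotopic to $1$, and the Close moves can be carried out.

In the special cap, let $Y,Y',W,W'$ be copies of $X$. Take $\nu=\mu$, and let $\lambda$ be the projection $\F^n\to H_i\subset Y'$. Then $\lambda\mu=\lambda\nu$ is homotopic to $1$, and $S''=S$. The computation in the proof of Lemma~\ref{lem:special}, with $V_0=E_i$, gives $m''_*=\iota_*m_*=1$. So the special cap can be carried out as well. \qed

\section{A rigidity theorem for commuting matrices}\label{sec:rigid}

This section is pure linear algebra. For a space $T$ with an operator, let
\[
J(T)=\sum_{k\geq1}c_kq^k,
\]
where $c_k$ is the number of nilpotent Jordan blocks of size $k$. This polynomial is not additive in short exact sequences. We describe a configuration in which additivity is forced.

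\subsection{Triangles}

\begin{definition}
A \emph{triangle of weight} $p\geq1$ is a space $M$ with commuting operators $x$ and $y$ such that
\[
\text{(T1) }\ker x=\ker y^p,\qquad
\text{(T2) }\ker y\subset y^{p-1}M,\qquad
\text{(T3) }xM\cap yM=xyM.
\]
Its three \emph{edges} are $A=M/xM$ with the operator $y$, $B=M/yM$ with the operator $x$, and $C=\ker y$.
\end{definition}

The basic example is $\F[x,y]/(x,y^p)^k$, whose monomials fill a triangular region.

Let $Z$ be the kernel of $x$ on $B$. Condition (T3) is equivalent to the statement that $Z$ is the image of $\ker x\subset M$. Condition (T2) says that $y$ has no nilpotent Jordan block of size less than $p$. In particular, $\ker y^{p-1}\subset yM$. Put $C'=C\cap y^pM$, and define
\[
\pi:C\to Z,\quad \pi(y^{p-1}m)=[m],
\qquad\qquad
\theta:C'\to C,\quad\theta(y^pm)=xm .
\]
By these remarks and (T1), both maps are well defined. The map $\pi$ is onto with kernel $C'$, and $\theta$ is injective with image $C\cap xM$.

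\begin{lemma}\label{lem:pure}
We have $xM\cap y^iM=y^ixM$ for $0\leq i\leq p$. Consequently $C\cap xM\subset y^{p-1}xM$ and $\pi(\theta C')\subset Z\cap xB$.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial, and $i=1$ is (T3). Let $1\leq i<p$, and suppose $y^{i+1}m\in xM$. By induction $y^{i+1}m=y^il$ for some $l\in xM$. Then $l-ym\in\ker y^i\subset yM$. So $l\in xM\cap yM=yxM$, which completes the induction. The consequences follow from (T2) and the definition of $\pi$.
\end{proof}

\begin{definition}
A \emph{labeling} of a triangle by a finite ordered set consists of increasing exhaustive filtrations $B_{\leq\rho}$ of $B$ and $C_{\leq\rho}$ of $C$, indexed by the labels $\rho$, such that
\begin{itemize}
\item[(L1)] $x^{-1}(B_{\leq\rho})=B_{\leq\rho}+Z$;
\item[(L2)] $\theta^{-1}(C_{\leq\rho})=C'\cap C_{\leq\rho}$;
\item[(L3)] $\pi(C_{\leq\rho})=Z\cap B_{\leq\rho}$.
\end{itemize}
\end{definition}

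We write $B_\rho$ and $C_\rho$ for the successive quotients. For a subspace $Q$ of $B$ or $C$, we write $Q_\rho$ for the induced subspace of $B_\rho$ or $C_\rho$. The three conditions have the following consequences. The operator $x$ acts on $B_\rho$, with kernel $Z_\rho$ and image $(xB)_\rho$. The map $\theta$ induces an injection $C'_\rho\to C_\rho$ with image $(\theta C')_\rho$. The map $\pi$ induces a surjection $C_\rho\to Z_\rho$ with kernel $C'_\rho$.

\begin{definition}
A \emph{glued family} consists of finitely many labeled triangles with disjoint label sets, a permutation $\rho\mapsto\rho^+$ of the set of all labels, and isomorphisms $\varphi:C_\rho\to B_{\rho^+}$ such that
\[
\text{(G1) } B_{\rho^+}=Z_{\rho^+}\oplus\varphi(C'_\rho),\qquad\qquad
\text{(G2) } \varphi\theta=x\varphi\ \text{ on } C'_\rho .
\]
\end{definition}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigid}
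In a glued family, $J(B_\rho)=J(B_{\rho^+})$ for every label $\rho$. For each triangle of the family, with weight $p$ and first edge $A$,
\[
J(A)(q)=\sum_\rho J(B_\rho)(q^p),
\]
where the sum runs over the labels of that triangle.
\end{theorem}

The proof removes the first edge of every triangle at once and then repeats. The main point is that this operation preserves all of the axioms.

\begin{lemma}\label{lem:peel}
Given a glued family, the spaces $M^1=xM$ form a glued family with the same weights, labels and permutation, and with $B^1_\rho=xB_\rho$.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}:B_\rho\to Z_\rho$ be the projection given by (G1). For each label there is a chain of subspaces of $Z_\rho$,
\begin{equation}\label{eq:chain}
\pi(\theta C'_\rho)\ \subset\ (\pi\theta C')_\rho\ \subset\ (Z\cap xB)_\rho\ \subset\ Z_\rho\cap xB_\rho\ \subset\ \mathrm{pr}(xB_\rho).
\end{equation}
The second inclusion comes from Lemma~\ref{lem:pure}, and the others follow from the definitions. By (G1) and (G2),
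\begin{equation}\label{eq:phi}
\varphi(\theta C'_\rho)=x\varphi(C'_\rho)=xB_{\rho^+}.
\end{equation}
The maps $\pi$ and $\mathrm{pr}\circ\varphi$ on $C_\rho$ have the same kernel $C'_\rho$. So the first space in \eqref{eq:chain} for $\rho$ has the same dimension as the last space for $\rho^+$. Summing dimensions over all labels, we conclude that \emph{every inclusion in \eqref{eq:chain} is an equality}.

We check that $M^1$ is a triangle. It inherits (T1), and it satisfies (T2) by Lemma~\ref{lem:pure}. By (T3) for $M$, the space $B^1=xM/xyM$ is identified with $xB\subset B$. So $Z^1=Z\cap xB$. Also $C^1=\theta C'$, and the image in $B^1$ of $\ker x\cap M^1$ is $\pi(C^1)$. Since the second inclusion in \eqref{eq:chain} is an equality for every label, $\pi(C^1)=Z^1$. This is (T3) for $M^1$. The maps $\pi$ and $\theta$ of $M^1$ are restrictions of those of $M$. In particular $(C^1)'=C'\cap C^1$.

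Give $B^1$ and $C^1$ the induced filtrations. Then $B^1_\rho=xB_\rho$ and $C^1_\rho=\theta C'_\rho$. Condition (L2) is inherited. The first two equalities in \eqref{eq:chain} say that $\pi$ maps $C^1_\rho$ onto $(Z^1)_\rho$. This gives (L3), by induction on $\rho$. The third equality says that the kernel of $x$ on $B^1_\rho$ is $(Z^1)_\rho$. Thus, if $b\in B^1$ and $xb$ lies in a lower step of the filtration than $b$, we can move $b$ to a lower step by subtracting an element of $Z^1$. This gives (L1).

Finally, by \eqref{eq:phi}, $\varphi$ restricts to an isomorphism $C^1_\rho\to B^1_{\rho^+}$, and (G2) is inherited. The space $(C^1)'_\rho$ is the kernel of $\pi$ on $C^1_\rho$, so it equals $C'_\rho\cap C^1_\rho$. The last equality in \eqref{eq:chain} says that $xB_{\rho^+}$ is the sum of its intersections with the two summands in (G1). This is (G1) for the new family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
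Apply Lemma~\ref{lem:peel} $k$ times, and denote the result by a superscript $k$. Then $Z^k_\rho$ is the kernel of $x$ on $x^kB_\rho$. Its dimension is the number of nilpotent blocks of $B_\rho$ of size greater than $k$. Condition (G1) gives $\dim Z^k_\rho=\dim Z^k_{\rho^+}$ for every $k$. This proves the first statement.

Now fix a triangle. By Lemma~\ref{lem:pure}, for $i\leq p$ the kernel of $y^i$ on $A$ is the image of its kernel on $M$. Taking $i=1$ and using (T2), we see that $A$ has no nilpotent block of size less than $p$. Taking $i=p$ and using (T1), we see that $x$ induces an isomorphism
\[
A/\ker y^p\ \cong\ xM/x^2M=A^1 .
\]
The number of nilpotent blocks of $A$ is $\dim M/(xM+yM)=\dim B/xB=\dim Z$. In the same way, $A^1$ has $\dim Z^1$ nilpotent blocks. Therefore
\[
J(A)=(\dim Z-\dim Z^1)\,q^p+q^pJ(A^1).
\]
Iterating gives $J(A)=\sum_{k\geq1}(\dim Z^{k-1}-\dim Z^k)q^{pk}$. Since $\dim Z^k=\sum_\rho\dim Z^k_\rho$, this is the second statement.
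\end{proof}

\section{From polynomial equations to matrix equations}\label{sec:poly}

In this section we write the axioms of a glued family as a matrix system. By Theorem~\ref{thm:rigid}, this system imposes equations of the following kind on Jordan types.

\begin{definition}
A \emph{polynomial system} has finitely many unknown polynomials in $q$ and finitely many equations of the form
\begin{equation}\label{eq:poly}
\sum_{\rho\in v}f_\rho(q^{p_v})=q^r\sum_{\rho\in v'}f_\rho(q^{p_{v'}}),\qquad p_v,p_{v'}\geq1,\quad r\geq0 .
\end{equation}
We call $v$ and $v'$ the \emph{sides} of the equation and their elements $\rho$ the \emph{terms}. Distinct sides are disjoint. Each term names an unknown $f_\rho$, and an unknown may be named by any positive number of terms. In a \emph{solution}, the unknowns have nonnegative rational coefficients and zero constant term.
\end{definition}

The \emph{moments} of $f=\sum c_kq^k$ are $m_j(f)=\sum k^jc_k$ for $j=0,1,2$. Each equation \eqref{eq:poly} implies three linear relations between the moments of the unknowns. \emph{Moment data} is an assignment of three rational numbers $m_j(f)$ to each unknown that satisfies all of these relations.

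\subsection{The associated matrix system}
Fix a polynomial system, and moment data consisting of even integers. Order the terms of each side. Let $\rho\mapsto\rho^+$ permute cyclically the terms that name each unknown. For a term $\rho$, put
\[
\sz_\rho=m_0(f_\rho),\qquad \sw_\rho=m_1(f_\rho)-m_0(f_\rho).
\]
For a side $v$, with $p=p_v$ and with sums over $\rho\in v$, put
\begin{gather*}
\sz=\sum\sz_\rho,\qquad\sw=\sum\sw_\rho,\qquad\sbb=\sz+\sw,\qquad\sa=p\sbb-\sz,\\
\sii_j=\frac p2\sum\big(m_1(f_\rho)+m_2(f_\rho)\big)-(j+1)\sbb\quad(0\leq j<p),\qquad\sii_p=\sii_{p-1}-\sw .
\end{gather*}
We call the moment data \emph{admissible} if all of these sizes are nonnegative, and we assume that it is.

Each side $v$ has its own copy of the following variables:
\begin{align*}
t_j&:(\sbb,\sii_j)\to(\sii_j,\sbb)\quad(0\leq j<p), & t_p&:(\sw,\sii_p)\to(\sii_p,\sw),\\
t_A&:(\sz,\sa)\to(\sa,\sz), & e_\rho&:(\sz_\rho,\sw_\rho)\to(\sw_\rho,\sz_\rho),\\
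s_j&:(\sii_j)\to(\sbb,\sii_{j+1})\quad(0\leq j<p-1), & s&:(\sii_{p-1})\to(\sw,\sii_p),\\
\bar s&:(\sii_0)\to(\sii_p,\sa), & \beta&:(\sbb)\to(\sz,\sw),\\
\bar\beta,\gamma,\bar\gamma&:(\sbb)\to(\sw,\sz), & \zeta,\bar\zeta&:(\sz)\to(\sz_\rho)_{\rho\in v},\\
\omega,\bar\omega&:(\sw)\to(\sw_\rho)_{\rho\in v}.
\end{align*}
It also has the following equations:
\begin{align}
(s_j\oplus1)\,t_j&=(1\oplus t_{j+1})(1\oplus s_j)\qquad(0\leq j<p-1),\tag{E1}\\
(s\oplus\beta)\,t_{p-1}&=\sigma\,(1\oplus1\oplus t_p)(\gamma\oplus s),\tag{E2}\\
(\bar s\oplus\bar\beta)\,t_0&=\sigma\,(t_p\oplus t_A)\,\sigma\,(\bar\gamma\oplus\bar s),\tag{E3}\\
(\omega\oplus\bar\zeta)\,\bar\beta&=\sigma\,\Big(\bigoplus_{\rho\in v}e_\rho\Big)\,\sigma\,(\zeta\oplus\omega)\,\beta,\tag{E4}\\
(\bar\omega\oplus\bar\zeta)\,\bar\gamma&=\sigma\,\Big(\bigoplus_{\rho\in v}e_{\rho^+}\Big)\,\tau\,\sigma\,(\bar\omega\oplus\zeta)\,\gamma.\tag{E5}
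\end{align}
A direct sum of variables abbreviates a product of factors. In (E2), $\sigma$ interchanges the second and third of four blocks. In (E3)--(E5), the right-hand $\sigma$ interleaves two lists of blocks,
\[
(\alpha_1,\dots,\alpha_k,\alpha'_1,\dots,\alpha'_k)\to(\alpha_1,\alpha'_1,\dots,\alpha_k,\alpha'_k),
\]
and the left-hand $\sigma$ undoes such an interleaving. The permutation $\tau$ interchanges the two blocks of each pair.

Finally, consider an equation \eqref{eq:poly}. The relations between moments show that $v$ and $v'$ have the same $\sz$, and that $\sa_{v'}=\sa_v-r\sz$. Introduce variables
\[
u_j:(\sz,\sa_v-j\sz)\to(\sa_v-j\sz,\sz),\qquad 0\leq j\leq r,
\]
where $u_0$ is the variable $t_A$ of $v$ and $u_r$ is the variable $t_A$ of $v'$. If $r=0$, these two variables are identified. For $0\leq j<r$, add a new variable $s'_j$ and the equation
\begin{equation}
(s'_j\oplus1)\,u_j=(1\oplus u_{j+1})(1\oplus s'_j).\tag{E6}
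\end{equation}
Every variable now occurs exactly twice, so we have a matrix system $\Sigma$.

\begin{proposition}\label{prop:poly}
Let $N\geq1$.
\begin{enumerate}
\item If $N\Sigma$ has a weak solution, then the polynomial system has a solution in which every unknown $f$ with prescribed moments $m_0(f)=m_1(f)$ equals $Nm_0(f)\,q$.
\item If the polynomial system has a solution with integer coefficients whose moments are $N$ times the given data, then $N\Sigma$ has an exact solution.
\end{enumerate}
\end{proposition}

\subsection{Marked flags}
A \emph{marked flag} of shape $\alpha$ on a space $V$ is a $U_\alpha$-orbit of isomorphisms $V\to\F^\alpha$. Equivalently, it is an increasing filtration together with identifications, called markings, of its successive quotients with the spaces $\F^{\alpha_i}$. The value of a variable $g:\alpha\to\alpha'$ defines a space $V_g=\F^\alpha$ with two marked flags, given by $1$ and by $g$.

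A weak solution gives, for each equation, a space with one marked flag for every shape met along the two products. The two products share their first flag and their last flag. Consecutive flags are related as follows.
\begin{itemize}
\item Across a factor $1\oplus g\oplus1$, the two flags and their markings agree outside one subquotient. That subquotient, with its two marked flags, is isomorphic to $V_g$. We fix such an isomorphism. If the source of $g$ is a single block, this says that the second flag is obtained by applying $g$ to the marking of that block.
\item Across a permutation, the two flags and their markings come from a common direct sum decomposition.
\end{itemize}

If $g$ has the form $(k,l)\to(l,k)$, then $V_g$ carries an operator: project to the top quotient of the first flag, and use the markings to identify it with the bottom step of the second flag. The kernel and the cokernel of this operator are marked. This applies to $t_j$, $t_A$, $e_\rho$ and $u_j$.

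\subsection{Proof of Proposition~\ref{prop:poly}}
We prove (1) in four steps, omitting the factor $N$ from the sizes. In the first three steps we fix a side $v$.

\smallskip\noindent\emph{Step 1: equations \textup{(E1)} and \textup{(E2)}.}
The space of (E2) is $V=V_{t_{p-1}}$. Call its operator $y$. The right side refines the first flag of $V$ to the shape $(\sw,\sz,\sw,\sii_p)$, and the left side refines the second flag to $(\sw,\sii_p,\sz,\sw)$. Both use $s$, so $y:V/\ker y\to\im y$ respects the refined marked flags. The factor $t_p$ identifies $V/\ker y$ with $V_{t_p}$. The permutation gives a decomposition $V=V_1\oplus V_2\oplus V_3\oplus V_4$, with sizes $\sw,\sz,\sii_p,\sw$, such that
\[
\ker y=V_1\oplus V_2,\qquad\im y=V_1\oplus V_3 .
\]
Hence the operator of $V_{t_p}$ is the one induced by $y$. Its marked kernel is carried by $y$ to the bottom step $V_1$ of the flag $\gamma$ on $\ker y$. Its marked cokernel is the top quotient $V_4$ of the flag $\beta$ on $\coker y$. The natural map $\ker y\to\coker y$ identifies the two marked copies of $V_2$.

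Equation (E1) is the same situation with $V_2=0$. It shows that $\ker y\subset\im y$ in $V_{t_j}$, and that $V_{t_{j+1}}\cong V_{t_j}/\ker y$. The cokernels have the same marking, and $y$ matches the markings of the kernels.

Put $M=V_{t_0}$, with its operator $y$, and put $C=\ker y$ and $B=\coker y$. We have shown that (T2) holds and that $V_{t_p}\cong M/\ker y^p$. The flag $\gamma$ on $C$ has bottom step $C'=C\cap y^pM$, which $y^p$ identifies with the marked kernel of $V_{t_p}$. The flag $\beta$ on $B$ has the image $Z$ of $\ker y^p$ as its bottom step, and $B/Z$ is the marked cokernel of $V_{t_p}$. The isomorphism $C/C'\to Z$ given by $y^{p-1}m\mapsto[m]$ respects the markings.

\smallskip\noindent\emph{Step 2: equations \textup{(E3)} and \textup{(E4)}.}
In (E3), the two flags on either side of $t_p\oplus t_A$ share a middle step $M'\subset M$. The two permutations show that $M'\cap\ker y$ and $M'+\ker y$ are steps of the flag given by $\bar\gamma\oplus\bar s$, and that $M'\cap yM$ and $M'+yM$ are steps of the last flag. They also show that the markings are compatible. Since $\bar s$ occurs on both sides, $y$ carries $(M'+\ker y)/\ker y$ onto $M'\cap yM$ and respects the markings. Therefore
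\[
M'\cap yM=yM',\qquad M'\cong V_{t_p},\qquad M/M'\cong V_{t_A},
\]
where both isomorphisms respect the operators. Define $x$ to be the composition
\[
M\to M/\ker y^p\cong V_{t_p}\cong M'\subset M .
\]
Then $x$ commutes with $y$, and (T1) and (T3) hold. So $M$ is a triangle of weight $p$, with $A\cong V_{t_A}$.

The bottom steps of $\bar\gamma$ and $\bar\beta$ are the marked kernel and the marked cokernel of $y$ on $M'$. Comparing with Step 1, we find that $\theta$ is the map identifying the bottom step of $\gamma$ with the bottom step of $\bar\gamma$ through the markings. Likewise, $x$ acts on $B$ by identifying the top quotient of $\beta$ with the bottom step of $\bar\beta$.

Thus (E4) has the same form for $(B,x)$ as (E3) has for $(M,y)$. The same argument gives a filtration $B_{\leq\rho}$ that satisfies (L1), with $B_\rho\cong V_{e_\rho}$ as spaces with operators. The induced flag on $Z$ is the one given by $\zeta$.

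\smallskip\noindent\emph{Step 3: equation \textup{(E5)}.}
The space of (E5) is $C$. The three flags between the two factors $\sigma$ share every second step. These steps form a filtration $C_{\leq\rho}$. By the two factors $\sigma$, it induces the flag $\bar\omega$ on both $C'$ and $\theta C'$, and the flag $\zeta$ on $C/C'$. This gives (L2) and (L3).

On $C_\rho$ we have three marked flags, of shapes $(\sw_\rho,\sz_\rho)$, $(\sz_\rho,\sw_\rho)$ and $(\sw_\rho,\sz_\rho)$. The first has bottom step $C'_\rho$, and $\theta$ identifies it with the bottom step of the third through the markings. The last two flags give an isomorphism
\[
\varphi:C_\rho\cong V_{e_{\rho^+}}\cong B_{\rho^+}.
\]
The first two flags have a common splitting because of $\tau$. This is (G1), and the compatibility of their markings is (G2).

\smallskip\noindent\emph{Step 4: conclusion.}
The triangles of all the sides form a glued family. By Theorem~\ref{thm:rigid}, the polynomial $f_\rho=J(B_\rho)$ depends only on the unknown named by $\rho$, and $J(A_v)=\sum_{\rho\in v}f_\rho(q^{p_v})$. As in Step 1, equation (E6) shows that $\ker y\subset\im y$ in $V_{u_j}$ and that $V_{u_{j+1}}\cong V_{u_j}/\ker y$. So $J(V_{u_j})=qJ(V_{u_{j+1}})$. Hence $J(A_v)=q^rJ(A_{v'})$, which is \eqref{eq:poly}. If $\sw_\rho=0$, then the operator on $B_\rho$ is zero, and $f_\rho=(\dim B_\rho)\,q$. This proves (1).

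\smallskip
For (2), list the monomials $q^k$ of each unknown with multiplicity. For a side $v$, let $M$ be the direct sum of one copy of $\F[x,y]/(x,y^p)^k$ for each term $\rho\in v$ and each monomial $q^k$ of $f_\rho$. Such a summand has the basis $x^iy^j$ with $0\leq j<p(k-i)$, so its dimension is $pk(k+1)/2$. Its edge $A$ is one Jordan block of size $pk$. Its edges $B$ and $C$ have the bases $x^i$ and $c_i=x^iy^{p(k-i)-1}$, for $0\leq i<k$, and
\[
\theta c_i=c_{i+1}\quad(i\leq k-2),\qquad\pi c_{k-1}=x^{k-1}.
\]
Filter $B$ and $C$ by the terms. Let $\varphi$ send $c_i$ to $x^i$ in the summand of $\rho^+$ that belongs to the same monomial. All subquotients that appear in Steps 1--4 are then spanned by monomials, and their dimensions are the block sizes of $N\Sigma$.

We take every variable to be a permutation matrix. Suppose that an operator $y$ has a nilpotent Jordan basis $T$. Let $I\subset T$ be the set of vectors that are not killed, and put $D=T\setminus I$ and $G=T\setminus yI$. We obtain a bijection
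\[
D\sqcup I=T=yI\sqcup G\longrightarrow I\sqcup G,
\]
which is $y^{-1}$ on $yI$. Use this bijection for $t_j$, $t_A$, $u_j$ and $e_\rho$, with the spaces $M/\ker y^j$, $A$, $A/\ker y^j$ and $(B_\rho,x)$ respectively. Kernels are indexed compatibly by powers of $y$, as in Step 1. The variables $s_j,s'_j,s,\bar s,\beta,\bar\beta,\gamma,\bar\gamma$ divide the monomial bases along the subspaces found above. Blocks of size $\sz$ are indexed by the summands of $M$. Blocks of size $\sw$ are indexed by the pairs consisting of a summand and an integer $0\leq i\leq k-2$. Let $\zeta=\bar\zeta$ and $\omega=\bar\omega$ sort these indices by term.

By \eqref{eq:poly}, there is an isomorphism $A_v/\ker y^r\cong A_{v'}$ that matches the Jordan bases. We order the summands and bases for $v$ and $v'$ compatibly with it. The two sides of each of (E1)--(E6) now send every basis vector to the same index. So the equations hold exactly. \qed

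\section{Proof of the main theorem}\label{sec:proof}

It remains to encode a computation in a polynomial system whose moments are known in advance. We use Conway's form of the halting problem. A \emph{program} is a nonempty finite list of positive rational numbers. It sends a positive integer $n$ to $g(n)=\alpha n$, where $\alpha$ is the first number in the list for which $\alpha n$ is an integer. If there is no such number, it halts.

\begin{theorem}[Conway \cite{Co}, building on Minsky \cite{Mi}]\label{thm:conway}
No algorithm decides, given a program and a positive integer $n_0$, whether the sequence $n_{t+1}=g(n_t)$ halts.
\end{theorem}

We multiply every number in the list by one prime that divides none of the numerators and denominators. This does not affect halting, and it makes the $n_t$ pairwise distinct.

\begin{proposition}\label{prop:halt}
From a program and $n_0$ one can compute a polynomial system, one of its unknowns $\xi$, and moment data with $m_0(\xi)=m_1(\xi)=1$, such that:
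\begin{enumerate}
\item if there is a solution in which $\xi$ is a positive multiple of $q$, then the program halts;
\item if the program halts, then there is a solution with the given moments.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be a common denominator of the list. Write each positive integer as $n=Pk-P+i$, with $k\geq1$ and $1\leq i\leq P$. Which number of the list applies to $n$ depends only on $i$. Let $I$ be the set of those $i$ for which some number applies, and write that number as $a_i/P$. Then
\[
g(n)=a_ik-b_i,\qquad b_i=a_i(P-i)/P\in\Z_{\geq0}.
\]
Put $a=\max a_i$ and $K=2a^2$. Choose a prime $\ell$ that does not divide $Pn_0\prod a_i$. Whenever $g(n)$ is defined, $\ell$ divides $g(n)$ if and only if it divides $n$.

Consider the following equation in unknowns $f_1,\dots,f_P,h,h',\xi$:
\begin{equation}\label{eq:main}
K\sum_{i=1}^Pq^{i-P}f_i(q^P)+h(q^\ell)=\sum_{i\in I}q^{-b_i}f_i(q^{a_i})+h'(q^\ell)+\xi(q^{n_0}).
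\end{equation}
For each summand of the form $q^{-r}f(q^p)$, introduce a new unknown $u$ with $f(q^p)=q^ru(q)$. Then \eqref{eq:main} becomes an equation between two sums of the new unknowns, with repetitions. This is a polynomial system. The moments of the new unknowns are linear functions of the moments of the old ones, so it is enough to consider \eqref{eq:main}.

Write $\sum_iq^{i-P}f_i(q^P)=\sum_nc(n)q^n$. The polynomials $f_i$ and the finitely supported function $c$ determine each other. Suppose that $\xi=\kappa q$ with $\kappa>0$. For $n$ prime to $\ell$, the coefficient of $q^n$ in \eqref{eq:main} gives
\[
Kc(n)=\sum_{g(n')=n}c(n')+\kappa\,\delta_{n,n_0}.
\]
Every $n_t$ is prime to $\ell$. By induction, $c(n_t)>0$ for all $t$. Since the $n_t$ are distinct and $c$ has finite support, the sequence halts. This proves (1).

Suppose now that the program halts. Then $c=\sum_tK^{-t-1}\delta_{n_t}$ defines polynomials $f_i^{\mathrm{run}}$ that solve \eqref{eq:main} with $\xi=q$ and $h=h'=0$. We cannot compute their moments in advance, but we can bound them. Since $k\leq n$ and $n_t\leq a^tn_0$,
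\begin{equation}\label{eq:bound}
0\leq m_j(f^{\mathrm{run}}_i)\leq\sum_{t\geq0}K^{-t-1}a^{2t}n_0^2\leq n_0^2 .
\end{equation}

We use the multiples of $\ell$ to absorb this uncertainty. The following choices are made without knowing whether the program halts. For each $i$, choose a set $S_i$ of three positive integers $k$ such that $\ell$ divides $Pk-P+i$. By the Vandermonde determinant, every vector in $\Q^3$ is the moment vector of a unique rational polynomial with exponents in $S_i$. Let $m^{(i)}$ be the moment vector of $\Lambda\sum_{k\in S_i}q^k$. Here $\Lambda$ is an integer so large that, for all $i$ and all $m\in[0,n_0^2]^3$, the polynomial with exponents in $S_i$ and moment vector $m^{(i)}-m$ has its coefficients in $[0,2\Lambda]$. Such a $\Lambda$ can be computed. Define $h'$ by
\[
h'(q^\ell)=2\Lambda K\sum_{i=1}^P\sum_{k\in S_i}q^{Pk-P+i}.
\]
Prescribe the moments $m^{(i)}$ for $f_i$, the moments of this polynomial for $h'$, and $(1,1,1)$ for $\xi$. The three relations implied by \eqref{eq:main} then determine the moments of $h$. This is the moment data.

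If the program halts, then \eqref{eq:bound} gives polynomials $f_i^{\mathrm{pad}}$, with exponents in $S_i$ and coefficients in $[0,2\Lambda]$, such that $f_i=f_i^{\mathrm{run}}+f_i^{\mathrm{pad}}$ has moments $m^{(i)}$. Take $\xi=q$ and $h'$ as above. Equation \eqref{eq:main} then reads
\[
h(q^\ell)=h'(q^\ell)-K\sum_{i=1}^Pq^{i-P}f_i^{\mathrm{pad}}(q^P)+\sum_{i\in I}q^{-b_i}f_i^{\mathrm{pad}}(q^{a_i}).
\]
The right side has nonnegative coefficients, and its exponents are positive multiples of $\ell$. So it defines $h$, and $h$ necessarily has the prescribed moments. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a program and $n_0$, apply Proposition~\ref{prop:halt}, and scale the moment data so that it consists of even integers. The moments of an actual solution are admissible, because after clearing denominators the sizes are dimensions of vector spaces. So if the data is not admissible, we know that the program does not halt.

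Otherwise, form the matrix system $\Sigma$ of Section~\ref{sec:poly}, the pair $(L,\nn)$ of Proposition~\ref{prop:realize}, and the front $L'$ of Proposition~\ref{prop:equal}. Each construction is effective.

Suppose that the program halts. Clear denominators in the solution given by Proposition~\ref{prop:halt}(2). By Proposition~\ref{prop:poly}(2), some $N\Sigma$ has an exact solution. So $L$ has a representation of dimension $N\nn$, and $(\A(L'),\partial)$ has a finite-dimensional representation.

Conversely, suppose that $(\A(L'),\partial)$ has a finite-dimensional representation. Then $L$ has a representation of dimension $N\nn$ for some $N$, and so $N\Sigma$ has a weak solution. By Proposition~\ref{prop:poly}(1), the polynomial system has a solution in which $\xi$ is a positive multiple of $q$. So the program halts.

An algorithm for the existence of finite-dimensional representations would therefore contradict Theorem~\ref{thm:conway}.
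\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
For a fixed $n$ there are only finitely many ways to assign elements of $\Mat_n(\F)$ to the generators of $\A(L)$, and each can be tested. A computable bound on $n$ would thus give an algorithm of the kind excluded by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
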